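\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Pb}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bS}{\mathbf S}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary interpolation on an arbitrary set]{Higher order boundary interpolation for Schur functions on an arbitrary set of nodes}
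\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bolotnikov and Kheifets described the Schur functions with prescribed higher order angular derivatives at finitely many boundary points when the Pick matrix is positive definite. We solve this problem for an arbitrary subset of the circle, arbitrary orders and an arbitrary Pick matrix, and also for operator valued functions. In the scalar case the nodes fall into three types, only one of which occurs in their theorem. For nodes of equal finite order we find all the ways in which the types can be distributed in an indeterminate problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be the class of analytic functions on the unit disk $\D$ whose modulus does not exceed one. A function $w\in\cS$ gives rise to a positive kernel and to the Schwarz--Pick matrices
\[
K_w(z,\zeta)=\frac{1-w(z)w(\zeta)^*}{1-z\bar\zeta},\qquad
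{\bf P}^w_n(z)=\left[\frac1{i!j!}\frac{\partial^{i+j}K_w(z,z)}{\partial z^i\partial\bar z^j}\right]_{i,j=0}^n .
\]
Let $d_{w,n}(z)$ be the last diagonal entry of ${\bf P}^w_n(z)$. For $t$ on the unit circle $\T$, the symbols ${\bf P}^w_n(t)$, $d_{w,n}(t)$ and $w_j(t)$ stand for the limits at $t$ of ${\bf P}^w_n$, $d_{w,n}$ and $w^{(j)}/j!$. Boundary limits are nontangential, while lower limits as $z\to t$ are unrestricted. Given numbers $c_0,\dots,c_{2n+1}$, put $c_k=0$ for $k<0$ and
\begin{equation}\label{PP}
\mathbb P_n(t;c_0,\dots,c_{2n+1})=\big[c_{i+j+1}\big]\,\Big[(-1)^j\tbinom ji t^{i+j+1}\Big]\,\big[\bar c_{j-i}\big],
\end{equation}
where $0\le i,j\le n$ in each factor. We start from the following part of the higher order Carath\'eodory--Julia theorem of \cite{BK1}.

\begin{thm}\label{CJ}
Let $w\in\cS$, $t\in\T$ and $\liminf_{z\to t}d_{w,n}(z)<\infty$. Then $w_0(t),\dots,w_{2n+1}(t)$ and ${\bf P}^w_n(t)$ exist, $|w_0(t)|=1$, and
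\[
{\bf P}^w_n(t)=\mathbb P_n(t;w_0(t),\dots,w_{2n+1}(t)).
\]
\end{thm}

If the hypothesis holds with $n=0$, we say that $w$ has an \emph{angular derivative} at $t$. In that case $d_{w,0}(t)=|w'(t)|$.

Let $Z$ be any nonempty subset of $\T$, and let each node $t\in Z$ have an order $n_t\in\{0,1,\dots,\infty\}$. If $n_t=\infty$, a condition involving $n_t$ is imposed with every finite $n$ in its place.

\begin{Pb}\label{exact}
Given numbers $c_{t,j}$, find all $w\in\cS$ such that
\[
\liminf_{z\to t}d_{w,n_t}(z)<\infty,\qquad w_j(t)=c_{t,j}\qquad(t\in Z,\ 0\le j\le 2n_t+1).
\]
\end{Pb}

Put $P_t=\mathbb P_{n_t}(t;c_{t,0},c_{t,1},\dots)$. For $n_t=\infty$ this is the infinite matrix with leading sections \eqref{PP}. By Theorem \ref{CJ} there is no solution unless $|c_{t,0}|=1$ and $P_t$ is Hermitian for every $t$, and we assume this throughout. For finite $n_t$, let $\gamma_t$ be the last diagonal entry of $P_t$. As in \cite{BK2}, we also consider a relaxed problem.

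\begin{Pb}\label{relaxed}
Find all $w\in\cS$ such that
\[
d_{w,n_t}(t)\le\gamma_t,\qquad w_j(t)=c_{t,j}\qquad(t\in Z,\ 0\le j\le 2n_t).
\]
\end{Pb}

The \emph{gap} of a solution at $t$ is $g_w(t)=\gamma_t-d_{w,n_t}(t)$, with $g_w(t)=0$ if $n_t=\infty$. Problem \ref{exact} asks for the solutions all of whose gaps vanish.

Let $X$ be the vector space with the algebraic basis $e_{t,j}$ ($t\in Z$, $0\le j\le n_t$, $j$ finite). With $e_{t,-1}=0$, define
\[
Te_{t,j}=\bar te_{t,j}+e_{t,j-1},\qquad Me_{t,j}=\bar c_{t,j},\qquad Ee_{t,0}=1,\quad Ee_{t,j}=0\ \ (j>0).
\]
The \emph{Pick matrix} is the unique Hermitian matrix $P$ with diagonal blocks $P_t$ such that
\begin{equation}\label{stein}
P-T^*PT=E^*E-M^*M .
\end{equation}
Indeed, the diagonal blocks satisfy \eqref{stein} by \cite[Theorem 3.1]{BK2}. For $t\ne\tau$, the $(t,\tau)$ block of \eqref{stein} is a triangular system for the entries of that block of $P$, with diagonal coefficient $1-t\bar\tau\neq0$.

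Write $P(x)=x^*Px$, and let $\ell_tx$ be the coefficient of $e_{t,n_t}$ in $x$. For $P\ge0$ we introduce the numbers
\begin{gather*}
\mu=\inf\{P(x):Mx=1\},\qquad \delta_t=\inf\{P(x):\ell_tx=1\},\\
\delta_t'=\inf\{P(x):\ell_tx=1,\ Mx=0\},
\end{gather*}
where $\inf\emptyset=\infty$. If $n_t=\infty$, we put $\ell_t=0$ and $\delta_t=0$. We call a node $t$
\begin{itemize}
\item \emph{automatic} if $\delta_t=0$,
\item \emph{flexible} if $0<\delta_t<\delta_t'$,
\item \emph{obstructed} if $0<\delta_t=\delta_t'$.
\end{itemize}

\begin{thm}\label{main}
Problem \ref{relaxed} is solvable if and only if $P\ge0$. Let $P\ge0$.
\begin{enumerate}
\item If $\mu=0$, the solution is unique and no node is flexible. If $\mu>0$, the formula
\begin{equation}\label{lft}
w=s_0+s_2(1-\cE s)^{-1}\cE s_1,\qquad \cE\in\cS,
\end{equation}
gives every solution exactly once. Here $\bS=\left[\begin{smallmatrix}s_0&s_2\\ s_1&s\end{smallmatrix}\right]$ is an inner matrix function constructed from the data, $s(0)=0$, and $s_1=s_2$ is outer.
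\item Every solution has gap $0$ at each automatic node and gap $\delta_t$ at each obstructed node $t$.
\item Let $\mu>0$. The flexible nodes are precisely the points of $\T$ at which $s$ has an angular derivative. There are at most countably many of them, and they include all isolated nodes of finite order. At a flexible node,
\begin{equation}\label{gap}
g_w(t)=\delta_t\,\frac{|s'(t)|}{|s'(t)|+|\cE'(t)|}
\end{equation}
if $\cE$ has an angular derivative at $t$ and $\cE(t)s(t)=1$. For every other $\cE$ we have $g_w(t)=0$.
\item Problem \ref{exact} is solvable if and only if no node is obstructed. In that case it has one solution if $\mu=0$. If $\mu>0$, its solutions are the functions \eqref{lft} such that, at every flexible node $t$,
\[
\liminf_{z\to t}\frac{1-|\cE(z)|^2}{1-|z|^2}=\infty\qquad\text{or}\qquad\lim_{z\to t}\cE(z)\ne\overline{s(t)}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{blaschke}
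If Problem \ref{exact} has more than one solution, then every solution of Problem \ref{relaxed} is a locally uniform limit of Blaschke products that solve Problem \ref{exact}.
\end{cor}

The parametrization, the gap formula and the solvability criterion will be proved for operator valued functions and tangential conditions (Theorems \ref{param} and \ref{opgap}). The next result shows that in the scalar case none of the alternatives above can be omitted. A closed set $\Gamma\subset\T$ is a \emph{Beurling--Carleson set} if $\log\dist(\cdot,\Gamma)$ is integrable with respect to the normalized Lebesgue measure $m$.

\begin{thm}\label{sets}
Let $Z$ and the orders $n_t$ be given.
\begin{enumerate}
\item There are data with $P\ge0$ and $\mu>0$ if and only if $Z$ is covered by countably many Beurling--Carleson sets. The data can then be chosen so that Problem \ref{exact} is solvable.
\item Let $Z$ be so covered, let $n_t=n<\infty$ for all $t$, and let $Y,O$ be disjoint subsets of $Z$. There are data with $P\ge0$ and $\mu>0$ for which $Y$ is the set of flexible nodes and $O$ is the set of obstructed nodes if and only if $Y$ is at most countable, is a relative $G_\delta$ subset of $Z$, and contains all isolated points of $Z$.
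\end{enumerate}
\end{thm}

In particular, as soon as the set $Z$ in (2) has one nonisolated point, Problem \ref{relaxed} may have infinitely many solutions while Problem \ref{exact} has none.

For finitely many conditions and $P>0$, we have $\mu>0$ and all nodes are isolated. Theorem \ref{main} then reduces to the main theorem of Bolotnikov and Kheifets \cite[Theorem 1.6]{BK2}, and \eqref{gap} is a form of their Theorem 7.3. For finite $Z$ and $n_t=0$, the criterion in part (4) is Sarason's \cite{Sa}; see also \cite{AY}. Matrix problems with finitely many nodes are treated in \cite{BGR,BD}. Existence and uniqueness for general scalar asymptotics at finitely many points are settled in \cite{Bo,BES}. Georgijevi\'c \cite{G1,G2} characterized the solvability of directional boundary problems of Nevanlinna--Pick type by positivity and an ``absence of residues'' property of the Pick kernel. The absence of obstructed nodes plays the same role here, and we claim no priority for the existence criterion alone when all $n_t=0$.

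Like \cite{BK2}, we use the Abstract Interpolation Problem of Katsnelson, Kheifets and Yuditskii \cite{KKY}, which supplies formula \eqref{lft}. Two further ideas are due to Kheifets \cite{Kh1,Kh2}. One is that the gaps come from the residual part of a unitary extension, whose spectral function he computed. The other is that properties of $\bS$ follow from the density of the data in the model space. What we add is that here the residual part is spanned by eigenvectors, which can be found node by node with no separation or regularity assumption. For $n_t=0$, Theorem \ref{sets}(1) is essentially contained in the work of Bergman \cite{Be}, which rests on a theorem of Makarov and Nikolski. Corollary \ref{blaschke} is a boundary counterpart of a theorem of Stray \cite{St}.

Section 2 collects facts on unitary colligations. In Section 3 we state the operator valued problem and rewrite it in their terms, and in Section 4 we solve it. Section 5 deals with the matrix $\bS$ in the scalar case. Theorem \ref{main} and Corollary \ref{blaschke} are proved in Section 6, and Theorem \ref{sets} in Section 7.

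\section{Preliminaries}

Let $\cS(\cU,\cY)$ be the class of analytic functions on $\D$ whose values are contractions between Hilbert spaces $\cU$ and $\cY$. Orthogonal projections are denoted by $\Pi$. A \emph{unitary colligation} is a unitary operator
\[
U=\begin{bmatrix}A&B\\ C&D\end{bmatrix}:\cK\oplus\cU\to\cK\oplus\cY .
\]
Its characteristic function $w(z)=D+zC(I-zA)^{-1}B$ belongs to $\cS(\cU,\cY)$, and
\begin{equation}\label{kernel}
K_w(z,\zeta)=C(I-zA)^{-1}(I-\bar\zeta A^*)^{-1}C^*.
\end{equation}
For $z\in\D$,
\begin{equation}\label{transfer}
U(zk\oplus u)=k\oplus y\iff k=(I-zA)^{-1}Bu,\quad y=w(z)u .
\end{equation}
The formulas
\begin{equation}\label{fourier}
(\Phi k)(z)=C(I-zA)^{-1}k,\qquad(\Phi_*k)(z)=B^*(I-zA^*)^{-1}k
\end{equation}
define contractions from $\cK$ into the Hardy spaces $H^2(\cY)$ and $H^2(\cU)$.

The \emph{residual space} $\cK_{\rm res}$ is the largest subspace of $\cK$ that $U$ maps onto itself. If it is zero, $U$ is called \emph{simple}. Removing $\cK_{\rm res}$ leaves a simple colligation with the same characteristic function. Every $w\in\cS(\cU,\cY)$ is the characteristic function of a simple colligation, which is unique up to unitary equivalence. For these facts see \cite{Br,Kh2}.

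If $t\in\T$ and $tAk=k$, then $\bar tA^*k=k$, $Ck=0$ and $B^*k=0$. Hence
\begin{equation}\label{eig}
\ker(I-tA)=\ker(I-\bar tA^*)\subset\cK_{\rm res}.
\end{equation}

The next two lemmas are forms of the mean ergodic theorem and of the Carath\'eodory--Julia theorem.

\begin{lem}\label{ergodic}
If $A$ is a contraction, $t\in\T$ and $k\perp\ker(I-tA)$, then $(z-t)(I-zA)^{-1}k\to0$ as $z\to t$.
\end{lem}

\begin{proof}
The operators $(z-t)(I-zA)^{-1}$ are uniformly bounded in each Stolz angle at $t$. So it suffices to consider the vectors $k=(I-tA)k'$, which are dense in $\ker(I-tA)^\perp$. For them $(I-zA)^{-1}k=k'+(z-t)A(I-zA)^{-1}k'$ is bounded in the angle.
\end{proof}

For $w\in\cS(\cU,\cY)$, $t\in\T$ and $\xi\in\cU$ put
\[
J_w(t,\xi)=\liminf_{r\uparrow1}\frac{\|\xi\|^2-\|w(rt)\xi\|^2}{1-r^2}.
\]
In the scalar case $J_w(t,1)$ is finite exactly when $w$ has an angular derivative at $t$, and then it equals $|w'(t)|$.

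\begin{lem}\label{julia}
Let $w$ be the characteristic function of $U$. Then $J_w(t,\xi)<\infty$ if and only if
\begin{equation}\label{bdry}
U(tk\oplus\xi)=k\oplus\eta
\end{equation}
for some $k$ and $\eta$. In this case $\|w(rt)\xi-\eta\|^2=o(1-r)$, and we write $\eta=w(t)\xi$. The vectors $k$ in \eqref{bdry} form the set $k_\xi+\ker(I-tA)$, where
\[
k_\xi=\lim_{r\uparrow1}(I-rtA)^{-1}B\xi,\qquad k_\xi\perp\ker(I-tA),\qquad\|k_\xi\|^2=J_w(t,\xi).
\]
\end{lem}

\begin{proof}
Put $k(z)=(I-zA)^{-1}B\xi$. By \eqref{transfer},
\[
\|\xi\|^2-\|w(z)\xi\|^2=(1-|z|^2)\|k(z)\|^2 .
\]
If $J_w(t,\xi)<\infty$, then $k(rt)$ has a weak cluster point $k$ as $r\uparrow1$. It satisfies $(I-tA)k=B\xi$, which is \eqref{bdry} with $\eta=tCk+D\xi$.

Conversely, let \eqref{bdry} hold. The vector $k$ is determined up to an arbitrary element of $\ker(I-tA)$, so we may take $k\perp\ker(I-tA)$. From $B\xi=(I-tA)k$ we get
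\[
k(z)=k+(z-t)A(I-zA)^{-1}k,\qquad w(z)\xi-\eta=(z-t)(\Phi k)(z).
\]
By Lemma \ref{ergodic}, $k(rt)\to k$ in norm. Since $\Phi k\in H^2(\cY)$, we also have $(1-r)\|(\Phi k)(rt)\|^2\to0$.
\end{proof}

\section{The operator valued problem and its reformulation}

For each $t\in Z$ let there be given a Hilbert space $\cG_t$, bounded operators $a_{t,j}:\cY\to\cG_t$ and $c_{t,j}:\cU\to\cG_t$ ($0\le j\le n_t$), and a Hermitian matrix $P_t$ of size $n_t+1$ whose entries are bounded operators on $\cG_t$.

Let $X_t$ be the space of finite sums $\sum_je_{t,j}\otimes v_j$ with $v_j\in\cG_t$, and let $X$ be the algebraic direct sum of the $X_t$. Define $T$ as before, and put
\[
E(e_{t,j}\otimes v)=a_{t,j}^*v,\qquad M(e_{t,j}\otimes v)=c_{t,j}^*v .
\]
Note that $T$ is bijective and that $\lambda-T$ is bijective on $X_t$ for $\lambda\ne\bar t$. We assume that each $P_t$ satisfies \eqref{stein} on $X_t$. By Lemma \ref{inter} below, this is necessary for an exact solution to exist. As in the Introduction, the blocks $P_t$ extend uniquely to a Hermitian solution $P$ of \eqref{stein}.

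\begin{Pb}\label{op}
Find all $w\in\cS(\cU,\cY)$ with the following property. For every $t\in Z$ and every finite $n\le n_t$, with $a(z)=\sum_{j=0}^na_{t,j}(z-t)^j$, the weak limits
\begin{gather}
\lim_{z\to t}\frac{(aw)^{(j)}(z)}{j!}=c_{t,j}\qquad(0\le j\le n),\label{op1}\\
P^w_{t,n}:=\lim_{z\to t}\left[\frac1{i!j!}\frac{\partial^{i+j}}{\partial z^i\partial\bar z^j}\,a(z)K_w(z,z)a(z)^*\right]_{i,j=0}^n\label{op2}
\end{gather}
exist, and $P^w_{t,n}$ does not exceed the corresponding leading section of $P_t$.
\end{Pb}

A solution is \emph{exact at $t$} if these inequalities at $t$ are equalities. It is \emph{exact} if it is exact at every node. The \emph{scalar case} is that of the Introduction: $\cU=\cY=\cG_t=\C$ and $a(z)\equiv1$.

The following lemma is a colligation version of results in \cite{BD,BK2,BK3}.

\begin{lem}\label{inter}
Let $U$ be a simple colligation with characteristic function $w$. Then \eqref{op1} holds and the limits \eqref{op2} exist, for all $t$ and $n$, if and only if there is a linear map $F:X\to\cK$ with
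\begin{equation}\label{F}
U(Fx\oplus Mx)=FTx\oplus Ex\qquad(x\in X).
\end{equation}
The map $F$ is unique, and the $P^w_{t,n}$ are the leading sections of the matrix of the form $\|Fx\|^2$ on $X_t$.
\end{lem}

\begin{proof}
Fix $t$, $n$ and $v\in\cG_t$. Apply $U^*$ to \eqref{F}. In terms of $f_j=F(e_{t,j}\otimes v)$ and $f_{-1}=0$, the relation becomes
\begin{align}
(I-\bar tA^*)f_j-A^*f_{j-1}&=C^*a_{t,j}^*v,\label{Fa}\\
B^*(\bar tf_j+f_{j-1})+D^*a_{t,j}^*v&=c_{t,j}^*v.\label{Fb}
\end{align}
By \eqref{eig}, $I-\bar tA^*$ is injective, so \eqref{Fa} has at most one solution. Put $\lambda=\bar z$ and define an analytic function $k$ by the first of the equalities
\begin{equation}\label{kl}
(I-\lambda A^*)k(\lambda)=C^*a(z)^*v,\qquad w(z)^*a(z)^*v=\lambda B^*k(\lambda)+D^*a(z)^*v .
\end{equation}
The second then follows. By \eqref{kernel}, the matrix under the limit in \eqref{op2} is the Gram matrix of the operators $v\mapsto k^{(j)}(\lambda)/j!$.

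Suppose that \eqref{op1} holds and \eqref{op2} exists. Then the vectors $k^{(j)}(r\bar t)/j!$, $j\le n$, are bounded, so they have weak limits $f_j$ along a sequence $r\uparrow1$. Differentiating \eqref{kl} and passing to the limit gives \eqref{Fa} and \eqref{Fb}. By uniqueness, $f_j$ is linear in $v$ and independent of $n$. This defines $F$.

Conversely, \eqref{Fa} implies
\[
k(\lambda)=\sum_{j=0}^n(\lambda-\bar t)^jf_j+(\lambda-\bar t)^{n+1}(I-\lambda A^*)^{-1}A^*f_n,
\]
as one sees by applying $I-\lambda A^*$. By Lemma \ref{ergodic}, the last term is $o(|\lambda-\bar t|^n)$ in every Stolz angle. Cauchy's estimates now show that $k^{(j)}(\lambda)/j!\to f_j$ in norm for $j\le n$. Hence \eqref{op2} exists and has the stated value. Finally, \eqref{op1} follows from \eqref{kl} and \eqref{Fb}.
\end{proof}

When $F$ exists, we define the \emph{gap form} $G_w(x)=P(x)-\|Fx\|^2$.

\begin{thm}\label{reform}
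\begin{enumerate}
\item A function $w$ solves Problem \ref{op} if and only if $F$ exists and $G_w\ge0$. It is exact at $t$ if and only if $G_w$ vanishes on $X_t$. In particular, $P\ge0$ is necessary for solvability.
\item In the scalar case, Problem \ref{op} is equivalent to Problem \ref{relaxed}, and $g_w(t)=G_w(e_{t,n_t})$ for finite $n_t$. Its exact solutions are those with zero gaps, and they are the solutions of Problem \ref{exact}.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{stein} and \eqref{F}, $G_w(Tx)=G_w(x)$. So the off-diagonal blocks of $G_w$ solve the homogeneous version of \eqref{stein}, and they vanish. Part (1) now follows from Lemma \ref{inter}.

If $G_w\ge0$, then $T$ induces a unitary operator $T_G$ on the Hilbert space $\cK_G$ generated by $(X,G_w)$. Root vectors of a unitary operator are eigenvectors. Therefore $G_w$ vanishes on $(\bar t-T)X_t$. In the scalar case this means that the block of $G_w$ at $t$ is zero if $n_t=\infty$, and is zero outside its last diagonal entry otherwise.

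Now let $n\le n_t$ be finite, and let $w\in\cS$ satisfy the hypothesis of Theorem \ref{CJ} with $w_j(t)=c_{t,j}$ for $j\le n$. This holds for the solutions of each of the three problems. By Theorem \ref{CJ},
\[
\mathbb P_n(t;c_{t,0},\dots,c_{t,2n+1})-{\bf P}^w_n(t)=\big[c_{t,i+j+1}-w_{i+j+1}(t)\big]_{i,j=0}^n\,R
\]
with $R$ invertible and upper triangular. Hence the left side is zero outside its last diagonal entry if and only if $w_j(t)=c_{t,j}$ for $j\le2n$. It is zero if and only if the same holds for $j\le 2n+1$. This proves (2).
\end{proof}

\section{The Abstract Interpolation Problem and the gap formula}

We keep the setting of Section 3 and assume that $P\ge0$. Let $\cH$ be the Hilbert space generated by $(X,P)$, which need not be separable, and let $[x]$ be the class of $x$. By \eqref{stein}, the rule
\[
V([x]\oplus Mx)=[Tx]\oplus Ex
\]
extends by continuity to an isometry from a closed subspace $\cD\subset\cH\oplus\cU$ onto a closed subspace $\cR\subset\cH\oplus\cY$. Let $\Delta$ and $\Delta_*$ be their orthogonal complements. The \emph{universal colligation} $U_0:\cH\oplus\cU\oplus\Delta_*\to\cH\oplus\cY\oplus\Delta$ is given by
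\begin{equation}\label{U0}
U_0(v\oplus\xi)=(V\Pi_\cD v+\xi)\oplus\Pi_\Delta v\qquad(v\in\cH\oplus\cU,\ \xi\in\Delta_*).
\end{equation}
In particular,
\begin{equation}\label{U0x}
U_0([x]\oplus Mx\oplus0)=[Tx]\oplus Ex\oplus0 .
\end{equation}
Denote its blocks by $A_0,B_0,C_0,D_0$ and its characteristic function by
\[
\bS=\begin{bmatrix}s_0&s_2\\ s_1&s\end{bmatrix}:\cU\oplus\Delta_*\to\cY\oplus\Delta .
\]
By \eqref{U0}, $s(0)=0$, so that $\|s(z)\|\le|z|$.

Given Theorem \ref{reform}, the next statement is the parametrization theorem of \cite{KKY}. We include the proof because we need its construction.

\begin{thm}\label{param}
The solutions of Problem \ref{op} are the functions
\[
w=s_0+s_2(I-\cE s)^{-1}\cE s_1,\qquad\cE\in\cS(\Delta,\Delta_*).
\]
\end{thm}

\begin{proof}
Let $W:\cL\oplus\Delta\to\cL\oplus\Delta_*$ be a unitary colligation with characteristic function $\cE$. Then $U=V\oplus W$ is a unitary colligation with state space $\cK=\cH\oplus\cL$. By \eqref{U0}, for $|z|\le1$ the equality $U(zh\oplus zl\oplus u)=h\oplus l\oplus y$ holds if and only if
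\begin{equation}\label{couple}
U_0(zh\oplus u\oplus\xi)=h\oplus y\oplus\eta,\qquad W(zl\oplus\eta)=l\oplus\xi
\end{equation}
for some $\xi\in\Delta_*$ and $\eta\in\Delta$. For $|z|<1$, \eqref{transfer} gives
\[
y=s_0u+s_2\xi,\qquad\eta=s_1u+s\xi,\qquad\xi=\cE\eta .
\]
So the characteristic function of $U$ is the function $w$ in the statement. The map $Fx=[x]-\Pi_{\cK_{\rm res}}[x]$ satisfies \eqref{F} for the simple part of $U$. Hence $w$ is a solution, and
\begin{equation}\label{res}
G_w(x)=\|\Pi_{\cK_{\rm res}}[x]\|^2 .
\end{equation}

Conversely, let $w$ be a solution with simple colligation $U$, and take $\cK_G$ and $T_G$ from the proof of Theorem \ref{reform}. Sending $[x]$ to the sum of $Fx$ and the class of $x$ in $\cK_G$ embeds $\cH$ isometrically in $\cK\oplus\cK_G$. Under this embedding, $U\oplus T_G$ extends $V$. It is therefore of the form $V\oplus W$, and its characteristic function is $w$.
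\end{proof}

For $t\in\T$ define
\[
\cO_t=\{u\in\cH:\ u\oplus0\in\cD,\quad u\perp[(\bar t-T)X]\}.
\]
This space depends only on the data. If $\dim X<\infty$, the equality $\cO_t=\{0\}$ says that $Mx=0$ and $(t-T^*)Px=0$ together imply $Px=0$.

For $\xi\in\Delta_*$ put $h_\xi(z)=(I-zA_0)^{-1}B_0(0\oplus\xi)$. By \eqref{transfer},
\[
U_0(zh_\xi(z)\oplus0\oplus\xi)=h_\xi(z)\oplus s_2(z)\xi\oplus s(z)\xi .
\]
Take the inner product of \eqref{U0x} with this equality, and replace $x$ by $(\bar z-T)^{-1}x$. This gives
\begin{equation}\label{hx}
\langle[x],h_\xi(z)\rangle=\langle E(\bar z-T)^{-1}x,\,s_2(z)\xi\rangle .
\end{equation}

\begin{lem}\label{key}
Let $t\in\T$, and consider the equation
\begin{equation}\label{keyeq}
U_0(th\oplus0\oplus\xi)=h\oplus0\oplus\eta .
\end{equation}
\begin{enumerate}
\item A vector $h\in\cH$ satisfies \eqref{keyeq} with some $\xi,\eta$ if and only if $h\perp[(\bar t-T)X]$. In that case $\xi=0$ if and only if $h\in\cO_t$. In particular, $\cO_t=\ker(I-tA_0)$.
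\item A vector $\xi\in\Delta_*$ satisfies \eqref{keyeq} with some $h,\eta$ if and only if $J_s(t,\xi)<\infty$. In that case $\eta=s(t)\xi$, and $h$ ranges over $h_\xi(t)+\cO_t$, where
\[
h_\xi(t)=\lim_{r\uparrow1}h_\xi(rt),\qquad h_\xi(t)\perp\cO_t,\qquad\|h_\xi(t)\|^2=J_s(t,\xi).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The orthogonality means that $\langle v,th\oplus0\rangle=\langle Vv,h\oplus0\rangle$ for all $v\in\cD$, that is, $V\Pi_\cD(th\oplus0)=\Pi_\cR(h\oplus0)$. By \eqref{U0}, this is equivalent to \eqref{keyeq}, where necessarily
\[
\xi=\Pi_{\Delta_*}(h\oplus0),\qquad\eta=\Pi_\Delta(th\oplus0).
\]
Since $U_0$ is unitary, $\|\xi\|=\|\eta\|$. So $\xi=0$ exactly when $h\oplus0\in\cD$. Finally, \eqref{keyeq} with $\xi=\eta=0$ is equivalent to $tA_0h=h$.

(2) Let $J_s(t,\xi)<\infty$. Then $J_\bS(t,0\oplus\xi)<\infty$. Moreover, $\|s_2(rt)\xi\|^2\le\|\xi\|^2-\|s(rt)\xi\|^2$ tends to zero along a sequence $r\uparrow1$. Thus Lemma \ref{julia} for $U_0$ gives \eqref{keyeq}.

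Conversely, if \eqref{keyeq} holds, the same lemma gives $\|s_2(rt)\xi\|^2=o(1-r)$. Hence $J_s(t,\xi)=J_\bS(t,0\oplus\xi)<\infty$. The remaining assertions are those of Lemma \ref{julia}.
\end{proof}

For $\cE\in\cS(\Delta,\Delta_*)$ let
\[
\cN_t(\cE)=\{\xi\in\Delta_*:\ J_s(t,\xi)<\infty,\ \ J_\cE(t,s(t)\xi)<\infty,\ \ \cE(t)s(t)\xi=\xi\}.
\]

\begin{thm}\label{opgap}
Let $w$ be the solution of Problem \ref{op} with parameter $\cE$, and let $t\in Z$.
\begin{enumerate}
\item For $x\in X_t$,
\begin{equation}\label{opformula}
G_w(x)=\|\Pi_{\cO_t}[x]\|^2+\sup_{0\ne\xi\in\cN_t(\cE)}
\frac{\lim_{r\uparrow1}|\langle E(r\bar t-T)^{-1}x,\,s_2(rt)\xi\rangle|^2}{J_s(t,\xi)+J_\cE(t,s(t)\xi)},
\end{equation}
where the supremum over the empty set is zero.
\item The solution $w$ is exact at $t$ if and only if $\cO_t=\{0\}$ and $\cN_t(\cE)=\{0\}$.
\item An exact solution exists if and only if $\cO_\tau=\{0\}$ for all $\tau\in Z$. In that case $s_0$ is exact.
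\end{enumerate}
\end{thm}

\begin{proof}
Take a simple colligation $W$ for $\cE$, and let $U=V\oplus W$ have blocks $A,B,C,D$. Since $U$ extends $V$, we have $A\Pi_{\cK_{\rm res}}[x]=\Pi_{\cK_{\rm res}}[Tx]$. A vector $x\in X_t$ is annihilated by a power of $T-\bar t$, and $A$ is unitary on $\cK_{\rm res}$. Hence $\Pi_{\cK_{\rm res}}[x]\in\ker(I-tA)$. By \eqref{eig} and \eqref{res},
\[
G_w(x)=\|\Pi_{\ker(I-tA)}[x]\|^2\qquad(x\in X_t).
\]

A vector $h\oplus l$ lies in $\ker(I-tA)$ if and only if \eqref{couple} holds with $z=t$, $u=0$ and $y=0$. Apply Lemma \ref{key} to the first equation in \eqref{couple} and Lemma \ref{julia} to the second. They show that $\ker(I-tA)$ is the orthogonal sum of $\cO_t$ and the space
\[
\{h_\xi(t)\oplus l_\xi:\ \xi\in\cN_t(\cE)\}.
\]
Here $l_\xi$ is unique because $W$ is simple, and $\|l_\xi\|^2=J_\cE(t,s(t)\xi)$. The squared norm of the projection of $[x]\in\cH$ onto this space is
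\[
\sup_{0\ne\xi\in\cN_t(\cE)}\frac{|\langle[x],h_\xi(t)\rangle|^2}{\|h_\xi(t)\|^2+\|l_\xi\|^2}.
\]
Together with \eqref{hx}, this proves (1).

Consequently, $w$ is exact at $t$ if and only if $\cO_t$ and all $h_\xi(t)$ with $\xi\in\cN_t(\cE)$ are orthogonal to $[X_t]$. These vectors are always orthogonal to $[(\bar t-T)X]$, and $X=X_t+(\bar t-T)X$. So exactness means that they all vanish. By Lemma \ref{key}(1), $h_\xi(t)=0$ only for $\xi=0$. This proves (2). Part (3) follows because $\cN_\tau(0)=\{0\}$ for every $\tau$.
\end{proof}

\section{The coefficient matrix of Problem \ref{relaxed}}

From now on we consider the scalar case with $P\ge0$. A functional on $X$ is called \emph{bounded} if it is bounded with respect to the seminorm $P(x)^{1/2}$. Thus $M$ is bounded if and only if $\mu>0$. Put
\[
p_x(z)=E(I-zT)^{-1}x=\sum_{t,j}\frac{x_{t,j}\,z^j}{(1-z\bar t)^{j+1}},\qquad q_x(z)=M(I-zT)^{-1}x .
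\]
These functions are rational, have all their poles in $Z$, and vanish at infinity.

Let $\Phi$ and $\Phi_*$ be the maps \eqref{fourier} for $U_0$. By \eqref{U0x},
\[
(I-zA_0)[x]=[(I-zT)x]+zB_0(Mx\oplus0),\quad C_0[x]+D_0(Mx\oplus0)=Ex\oplus0 .
\]
Apply $C_0(I-zA_0)^{-1}$ to the first equality, use the second, and replace $x$ by $(I-zT)^{-1}x$. As in \cite[Theorem 5.3]{BK2}, we get
\begin{equation}\label{plus}
\Phi[x]=(p_x-s_0q_x)\oplus(-s_1q_x).
\end{equation}

The adjoint $U_0^*$ is the universal colligation of the \emph{dual data}, in which $T,E,M$ are replaced by $T^{-1},MT^{-1},ET^{-1}$. Its characteristic function is $\bS(\bar z)^*$. For the dual data, $p_x$ and $q_x$ are replaced by $-z^{-1}q_x(1/z)$ and $-z^{-1}p_x(1/z)$. These again have their poles on $\T$ and vanish at infinity. The dual form of \eqref{plus} reads
\begin{equation}\label{minus}
\bar\zeta\,(\Phi_*[x])(\bar\zeta)=(\bar s_0p_x-q_x)(\zeta)\oplus(\bar s_2p_x)(\zeta)\qquad\text{for a.e. }\zeta\in\T .
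\end{equation}

\begin{lem}\label{rat}
Let $0\ne\phi\in H^\infty$. There is a constant $\kappa$ with the following property. If $p$ is rational with all poles on $\T$, $p(\infty)=0$ and $\|\phi p\|_2\le1$, then
\[
\int_\T\log^+|p(r\zeta)|\,dm(\zeta)\le\kappa\quad(r>0),\qquad\Big|\lim_{z\to\infty}zp(z)\Big|\le e^\kappa .
\]
\end{lem}

\begin{proof}
On $\T$ we have $\log^+|p|\le|\phi p|+\log^+(1/|\phi|)$, which gives the first bound for $r=1$. The functions $p(z)$, $p(1/z)$ and $z^{-1}p(1/z)$ belong to the Smirnov class. So the logarithms of their moduli are majorized in $\D$ by the Poisson integrals of their boundary values. Both bounds follow.
\end{proof}

\begin{thm}\label{coef}
If $\mu=0$, then $\Delta$ and $\Delta_*$ are zero. If $\mu>0$, both are one-dimensional and can be identified with $\C$ so that $s_1(0)>0$ and $s_2(0)>0$. Then $\bS$ is inner and $s_1=s_2$ is outer.
\end{thm}

\begin{proof}
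Since $[X]=[TX]$ is dense in $\cH$, neither $\Delta$ nor $\Delta_*$ contains a nonzero vector $h\oplus0$. So both have dimension at most one. Moreover, $\Delta\ne\{0\}$ if and only if $M$ is bounded, and then $s_1(0)\ne0$ by \eqref{U0}. Likewise, $\Delta_*\ne\{0\}$ if and only if $ET^{-1}$ is bounded, and then $s_2(0)\ne0$.

Suppose that $\Delta\ne\{0\}$. By \eqref{plus},
\begin{equation}\label{est}
\|s_1p_x\|_2\le\|p_x-s_0q_x\|_2+\|s_1q_x\|_2\le2\|\Phi[x]\|\le2P(x)^{1/2}.
\end{equation}
Since $ET^{-1}x=-\lim_{z\to\infty}zp_x(z)$, Lemma \ref{rat} shows that $ET^{-1}$ is bounded. So $\Delta_*\ne\{0\}$. The converse is the same argument for the dual data.

Now let $\mu>0$, normalize as stated, and put $\sigma=s_1(0)$ and $k=C_0^*(0\oplus1)$. By \eqref{kernel}, the definition of $\bS$ and $s(0)=0$,
\[
\Phi k=(-\sigma s_0)\oplus(1-\sigma s_1),\qquad\bar z\,(\Phi_*k)(\bar z)=\big(\overline{s_1(z)}-\sigma\big)\oplus\overline{s(z)} .
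\]
Choose $x_i\in X$ with $[x_i]\to k$. By \eqref{plus}, $-s_1q_{x_i}\to1-\sigma s_1$ in $H^2$. Each $s_1q_{x_i}$ is divisible by the inner factor of $s_1$. Hence so is the constant $1$, and $s_1$ is outer.

Pass to a subsequence along which \eqref{plus} and \eqref{minus} converge almost everywhere on $\T$. From \eqref{plus} we obtain $q_{x_i}\to\sigma-1/s_1$ and $p_{x_i}\to-s_0/s_1$. Substituting these limits in \eqref{minus} gives
\[
|s_0|^2+|s_1|^2=1,\qquad\bar s=-\bar s_2s_0/s_1\qquad\text{a.e. on }\T .
\]
By duality, $s_2$ is outer and $|s_0|^2+|s_2|^2=1$. Therefore $s_1=s_2$, and $|s|=|s_0|$ almost everywhere. So for almost every $\zeta$, the $2\times2$ contraction $\bS(\zeta)$ has Hilbert--Schmidt norm $\sqrt2$, and it is unitary.
\end{proof}

\begin{rem}
For $\mu>0$ the matrix $\bS$ can be computed from finite sections of $P$. Consider the net of subproblems with finitely many nodes and finite orders. Their spaces $\cH$ and $\cD$ increase and have dense unions. The vectors representing $M$ and $ET^{-1}$ for a subproblem are projections of those for the whole problem, so the normalized defect vectors converge. By \eqref{U0}, the universal colligations, extended by zero, converge strongly to $U_0$. Hence $\bS$ is the pointwise limit of the rational matrices given explicitly in \cite[Theorem 6.2]{BK2}.
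\end{rem}

\section{Interpolation with equality}

\begin{proof}[Proof of Theorem \ref{main}]
The solvability criterion for Problem \ref{relaxed} and part (1), apart from the assertion on flexible nodes, follow from Theorems \ref{reform}, \ref{param} and \ref{coef}. The map $\cE\mapsto w$ is injective because $s_1s_2\not\equiv0$.

\smallskip
\emph{Step 1: the three types.} Put $\ell_t=0$ for $t\notin Z$. Then $(\bar t-T)X=\ker\ell_t$ for every $t\in\T$. At a node of finite order, $\delta_t$ is the squared distance from $[e_{t,n_t}]$ to $[\ker\ell_t]$. Hence $[(\bar t-T)X]^\perp$ is zero unless $t$ is a node with $\delta_t>0$. At such a node it is spanned by the vector $u_t$ for which
\[
\ell_tx=\langle[x],u_t\rangle,\qquad\|u_t\|^2=1/\delta_t .
\]

The number $1/\delta_t'$ is the squared norm of the projection of $u_t$ onto the closure of $[\ker M]$. So $t$ is obstructed exactly when $u_t$ lies in this closure. This is equivalent to $u_t\oplus0\in\cD$. Indeed, fix $x_0$ with $Mx_0=1$. If $[x_i]\to u_t$ and $Mx_i\to0$, then the vectors $x_i-(Mx_i)x_0$ lie in $\ker M$ and have the same limit; the other direction is clear. We conclude that
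\[
\cO_t=\C u_t\ \text{ if $t$ is obstructed},\qquad\cO_t=\{0\}\ \text{ for all other }t\in\T .
\]

Thus $t$ is a flexible node if and only if $[(\bar t-T)X]^\perp\ne\cO_t$. By Lemma \ref{key}, this holds if and only if $J_s(t,\xi)<\infty$ for some nonzero $\xi\in\Delta_*$. For $\mu=0$ this is impossible. For $\mu>0$ it says that $s$ has an angular derivative at $t$. In that case we write $h(z)$ for $h_\xi(z)$ with $\xi=1$. Then $h(t)$ is a nonzero multiple of $u_t$, and $\|h(t)\|^2=|s'(t)|$.

\smallskip
\emph{Step 2: the gaps.} At a node of finite order, apply \eqref{opformula} to $x=e_{t,n_t}$. If $t$ is automatic, both terms vanish. If $t$ is obstructed, the second term vanishes and the first is
\[
|\langle[x],u_t\rangle|^2/\|u_t\|^2=\delta_t .
\]
If $t$ is flexible, the first term vanishes. For $\xi=1$, the numerator of the second is, by \eqref{hx},
\[
|\langle[x],h(t)\rangle|^2=\delta_t\|h(t)\|^2=\delta_t|s'(t)| .
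\]
Also $\cN_t(\cE)\ne\{0\}$ exactly when $\cE$ has an angular derivative at $t$ and $\cE(t)s(t)=1$. This proves (2) and the gap formula in (3). Part (4) follows, since $\cE=0$ gives zero gaps at all flexible nodes.

\smallskip
\emph{Step 3: countability.} For flexible $t$, the vector $u_t$ lies in the separable space
\[
\cH_1=\overline{\operatorname{span}}\,\{h(z):z\in\D\}.
\]
If $\tau\ne t$ is also flexible, then
\[
1=\langle[e_{t,n_t}],u_t-u_\tau\rangle\le\gamma_t^{1/2}\|u_t-u_\tau\| .
\]
So the vectors $u_t$ are distinct and form a discrete subset of $\cH_1$. Such a set is at most countable.

\smallskip
\emph{Step 4: isolated nodes.} Let $\mu>0$, and let $t$ be an isolated node of finite order. Take a small circle centered at $t$ which has positive distance from $Z$ and encloses no other node.

Let $\|s_1p_x\|_2\le1$. By Lemma \ref{rat}, the area integral of $\log^+|p_x|$ over $|z|<2$ is bounded independently of $x$. This function is subharmonic away from the poles of $p_x$. By the mean value inequality, $|p_x|$ is bounded on the circle, independently of $x$.

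Up to a unimodular factor, $\ell_tx$ is the coefficient of $(z-t)^{-n_t-1}$ in the Laurent series of $p_x$. So Cauchy's estimate, homogeneity and \eqref{est} give
\[
|\ell_tx|\le{\rm const}\cdot\|\Phi[x]\| .
\]
Hence $\delta_t>0$. Letting $[x]\to u_t$, we see that $\Phi u_t\ne0$. Since $\Phi$ vanishes on $\cO_t=\ker(I-tA_0)$, the node is not obstructed. It is therefore flexible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{blaschke}]
By Theorem \ref{main}, $\mu>0$ and no node is obstructed. By Frostman's theorem \cite{Fr}, a Blaschke product with zeros $z_i$ has an angular derivative at $t$ only if $\sum(1-|z_i|)/|t-z_i|^2<\infty$.

Let $b_k$ be the Blaschke product with $b_k(0)>0$ and with zeros $(1-4^{-j})\omega$, where $\omega^{2^j}=1$ and $j\ge k$. For these zeros the series diverges at every $t\in\T$, and $b_k\to1$ locally uniformly. Finite Blaschke products are dense in $\cS$. Multiplying them by $b_k$, we see that the Blaschke products $b$ with no angular derivative anywhere are dense as well.

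For such a $b$ and $\lambda\in\T$, the parameter $\lambda b$ gives a solution
\[
w_\lambda=\frac{s_0-\lambda b\Theta}{1-\lambda bs},\qquad\Theta=\det\bS,
\]
of Problem \ref{exact}. Since \eqref{lft} depends continuously on $\cE$, it suffices to show that $w_\lambda$ is a Blaschke product for almost every $\lambda$. We average in the manner of Rudin \cite{Ru}. By Jensen's formula, at every point of $\D$,
\[
\int_\T\log|w_\lambda|\,dm(\lambda)=\log\max(|s_0|,|b\Theta|)\ge\log|b|+\log\max(|s_0|,|\Theta|).
\]
The last term has radial limit zero almost everywhere, because $\Theta$ is inner. It lies between $\log(|s_1|^2/2)$ and $0$, because $s_1^2=s_0s-\Theta$. As $s_1$ is outer, this term is uniformly integrable over the circles $|z|=r$. Hence
\[
\int_\T\int_\T\log|w_\lambda(r\zeta)|\,dm(\zeta)\,dm(\lambda)\to0\qquad(r\uparrow1).
\]
The inner integral is nonpositive and nondecreasing in $r$, so it tends to zero for almost every $\lambda$. This property characterizes the Blaschke products in $\cS$.
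\end{proof}

\section{The sets of nodes of indeterminate problems}

We need one restriction on flexible nodes and one source of examples.

\begin{lem}\label{blow}
Let $P\ge0$, let $n_\tau=n<\infty$ for all $\tau\in Z$, and let $t$ be flexible. Then $\gamma_\tau\to\infty$ along every sequence in $Z\setminus\{t\}$ that tends to $t$.
\end{lem}

\begin{proof}
Otherwise the vectors $[e_{\tau,n}]$ are bounded along some such sequence. By \eqref{hx},
\[
\langle h(z),[e_{\tau,n}]\rangle=\frac{s_2(z)}{(z-\tau)^{n+1}}\to\langle h(z),[e_{t,n}]\rangle\qquad(z\in\D).
\]
By boundedness, the convergence persists with any vector of $\cH_1$ in place of $h(z)$. For the vector $u_t\in\cH_1$ the left side is $0$ and the right side is $1$, a contradiction.
\end{proof}

\begin{lem}\label{test}
Let $\phi$ be an outer function such that $\phi/(z-t)^{n+1}\in H^\infty$ for all $t\in Z$ and all finite $n\le n_t$. There are data for which Problem \ref{exact} has at least two solutions and
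\begin{equation}\label{gram}
P(x)=\Big\|\phi\sum_{t,j}\bar x_{t,j}\,r_{t,j}\Big\|_2^2,\qquad r_{t,j}(\zeta)=\sum_{i=0}^j\frac{\beta_{t,j-i}}{(\zeta-t)^{i+1}},\quad\beta_{t,0}\ne0 .
\end{equation}
For finite $n_t$, the number $\gamma_t$ has a bound depending only on $n_t$ and on a bound for $\|\phi/(z-t)^{n_t+1}\|_\infty$.
\end{lem}

\begin{proof}
Put $\rho=|\phi|^2$, and define $w\in\cS$ by
\[
1-w=\frac2{1+H},\qquad H(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,\rho(\zeta)\,dm(\zeta).
\]
Then $K_w(z,\lambda)=\langle r_z,r_\lambda\rangle_{L^2(\rho\,dm)}$, where $r_z(\zeta)=(1-w(z))/(\zeta-z)$.

For $z$ in a Stolz angle at $t$ we have $|\zeta-t|\le{\rm const}\cdot|\zeta-z|$. By dominated convergence, $H^{(j)}$ has a finite limit at $t$ for $j\le n_t$. Since $|1+H|\ge1$, the functions $(1-w)^{(j)}/j!$ have limits $\beta_{t,j}$, with $\beta_{t,0}\ne0$. Again by dominated convergence, $\partial_z^jr_z/j!\to r_{t,j}$ in $L^2(\rho\,dm)$. Hence $d_{w,n}(t)=\|\phi\,r_{t,n}\|_2^2$ is finite for $n\le n_t$, and it has a bound of the stated kind.

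Take $c_{t,j}=w_j(t)$, so that $w$ solves Problem \ref{exact}. Then $P(x)=\|Fx\|^2$. By the proof of Lemma \ref{inter}, the entries of $P$ are the limits of the corresponding normalized derivatives of $K_w$. This gives \eqref{gram}.

Repeat the construction with $\tilde\rho=\rho+\operatorname{Re}(\zeta\phi^2)$, noting that $0\le\tilde\rho\le2\rho$. The resulting $\tilde w$ also has finite limits $d_{\tilde w,n}(t)$. Since $\tilde H=H+z\phi^2$, we have $\tilde w\ne w$ and $\tilde w-w=O(|z-t|^{2n+2})$ for finite $n\le n_t$. By Cauchy's estimates, $\tilde w$ is a second solution.
\end{proof}

Given Beurling--Carleson sets $\Gamma_i$, positive integers $k_i$ and numbers $\varepsilon_i>0$, let $\phi_i$ be the outer function with
\begin{equation}\label{phi}
|\phi_i|=\min\{1,\dist(\cdot,\Gamma_i)/\varepsilon_i\}^{k_i}\ \text{ on }\T,\qquad\phi_i(0)>0 .
\end{equation}
As $\varepsilon_i\to0$, we have $\log|\phi_i|\to0$ in $L^1$. We always choose $\varepsilon_i$ so that $\|\log|\phi_i|\|_1\le2^{-i}$. Then $\phi=\prod\phi_i$ converges in $H^2$ to an outer function, and
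\begin{equation}\label{phibound}
\|\phi/(z-t)^{k_i}\|_\infty\le\varepsilon_i^{-k_i}\qquad(t\in\Gamma_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sets}(1)]
Suppose that $Z$ has such a cover. List all pairs $(\Gamma_i,k_i)$ consisting of a set of the cover and a positive integer. Then Lemma \ref{test} applies to $\phi=\prod\phi_i$ and gives the required data.

Conversely, let $\mu>0$. The function $N(t)=\int_\T|s_1(\zeta)|^2|\zeta-t|^{-2}\,dm(\zeta)$ is lower semicontinuous on $\T$, and it is finite on $Z$ by \eqref{est}. So the closed sets $\Gamma_k=\{N\le k\}$ cover $Z$. If an arc $I$ has an endpoint in $\Gamma_k$, then
\[
\int_I|s_1|^2\,dm\le4\pi^2k\,m(I)^2 .
\]
By Lebesgue's differentiation theorem, $s_1=0$ almost everywhere on $\Gamma_k$. Hence $m(\Gamma_k)=0$. For each arc $I$ complementary to $\Gamma_k$, Jensen's inequality gives
\[
\int_I\log|s_1|^2\,dm\le m(I)\log\big(4\pi^2k\,m(I)\big).
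\]
Summing, we get $\sum m(I)\log(1/m(I))<\infty$. For a closed null set this is the Beurling--Carleson condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}(2)]
\emph{Necessity.} In view of Theorem \ref{main}(3), only the $G_\delta$ property needs proof. Let $Z_k'$ be the closed set of accumulation points of $Z_k=\{t\in Z:\gamma_t\le k\}$. By Lemma \ref{blow}, $Z_k'\cap Y=\emptyset$. The set $Z\setminus\bigcup Z_k'$ lies in $\bigcup(Z_k\setminus Z_k')$, so it is at most countable. Hence $Z\setminus Y$ is a relative $F_\sigma$ set.

\smallskip
\emph{Sufficiency. Step 1: a cover.} We find at most countably many Beurling--Carleson sets $\Gamma_i$ such that
\begin{itemize}
\item[(a)] each $t\in Z\setminus Y$ is an accumulation point of some $\Gamma_i\cap Z$;
\item[(b)] each $t\in Y$ lies in exactly one $\Gamma_i$ and is isolated in it.
\end{itemize}

Write $Z\setminus Y$ as a countable union of relatively closed subsets of $Z$, and intersect their closures with the sets of the given cover. This gives Beurling--Carleson sets which miss $Y$ and cover $Z\setminus Y$. For this family, (a) fails at no more than countably many points $\tau_1,\tau_2,\dots$, and none of them is isolated in $Z$.

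For each $i$ add a set consisting of $\tau_i$ and a sequence in $Z\setminus\{\tau_i\}$ whose $j$th term is within $2^{-j}$ of $\tau_i$. This is a Beurling--Carleson set. Since the $\tau_i$ are distinct, we can choose the $i$th sequence to miss the sets added for $\tau_1,\dots,\tau_{i-1}$. Finally, add as singletons the points of $Y$ not yet covered.

\smallskip
\emph{Step 2: the weight.} Use \eqref{phi} with $k_i=n+1$, and put $\psi_i=\bar\phi_i/\phi_i$ and $\psi=\bar\phi/\phi$ on $\T$. We choose the $\varepsilon_i$ so that for every $t\in Y$ there is a unimodular constant $\alpha$ with
\begin{equation}\label{local}
\frac{\psi-\alpha}{\zeta-t}\in L^2,\qquad\inf_{0<r<1}\frac{|\phi(rt)|}{(1-r)^{n+1}}>0 .
\end{equation}

If $t\notin\Gamma_i$, then $\log|\phi_i|$ is Lipschitz on an arc around $t$. By Privalov's theorem, $\log\phi_i$ is H\"older continuous of order $3/4$ near $t$ in $\overline\D$. Hence
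\[
\omega_i(t):=\Big\|\frac{\psi_i-\psi_i(t)}{\zeta-t}\Big\|_2+\sup_{0<r<1}\big|\log|\phi_i(rt)|\big|<\infty .
\]

Moreover, $\omega_i(t)\to0$ as $\varepsilon_i\to0$. Indeed, for small $\varepsilon_i$ the function $\log|\phi_i|$ vanishes on a fixed arc around $t$, and it tends to zero in $L^1$. So its Herglotz integral $\log\phi_i$ tends to zero, together with its derivative, uniformly on a fixed complex neighborhood of the segment $[0,t]$. This controls the supremum and the part of the integral near $t$. For the rest of the integral, note that $\|\phi_i-1\|_2^2\le2-2\phi_i(0)\to0$, so that $\psi_i\to1$ boundedly in measure.

Enumerate $Y$ as $y_1,y_2,\dots$. Choose $\varepsilon_i$ so small that also $\omega_i(y_j)\le2^{-i}$ whenever $j\le i$ and $y_j\notin\Gamma_i$. Fix $t\in Y$, and let $\Gamma_{i_0}$ be the set that contains it. Then $\sum_{i\ne i_0}\omega_i(t)<\infty$.

By (b), the outer function $\phi_{i_0}/(z-t)^{n+1}$ has constant modulus on an arc around $t$. So it is analytic and nonzero at $t$. Since $\overline{(\zeta-t)}/(\zeta-t)=-\bar t\bar\zeta$ on $\T$, the function $\psi_{i_0}$ is smooth near $t$.

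The second relation in \eqref{local} is now clear. For the first, let $\alpha$ be a cluster point of the products $\prod_{i\le k}\psi_i(t)$. Then $|\psi-\alpha|\le\sum_i|\psi_i-\psi_i(t)|$ almost everywhere, and the triangle inequality in $L^2$ applies.

\smallskip
\emph{Step 3: $\delta_t>0$ on $Y$.} Take the data of Lemma \ref{test} for this $\phi$. For $x\in X$ put $f=\sum\bar x_{\tau,j}r_{\tau,j}$ and $y=\phi f$. Then $y\in H^\infty$ and $\|y\|_2^2=P(x)$.

On $\T$, the function $\bar f$ agrees with a rational function which vanishes at $0$ and has poles only in $Z$, of order at most $n+1$. Hence $\phi\bar f\in zH^\infty$, that is, $\psi y=\bar\phi f$ is orthogonal to $H^2$. For $t\in Y$, Cauchy's formula therefore gives
\[
\alpha\,y(rt)=\int_\T\frac{(\alpha-\psi(\zeta))\,y(\zeta)}{1-rt\bar\zeta}\,dm(\zeta).
\]
Since $|\zeta-t|\le2|\zeta-rt|$, the first relation in \eqref{local} yields
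\[
|\phi(rt)f(rt)|\le{\rm const}\cdot P(x)^{1/2}.
\]
As $r\uparrow1$, we have $(1-r)^{n+1}|f(rt)|\to|\beta_{t,0}\,\ell_tx|$. By the second relation in \eqref{local}, $\ell_t$ is bounded. So $\delta_t>0$.

\smallskip
\emph{Step 4: the types.} For $t\in O$, change $c_{t,2n+1}$ so that $\gamma_t$ increases by one. This adds $\sum_{t\in O}|\ell_tx|^2$ to $P(x)$. So we still have $\mu>0$, and $\delta_t>0$ on $Y$. The function $w$ of Lemma \ref{test} solves the new Problem \ref{relaxed}, with gap $1$ on $O$ and gap $0$ elsewhere.

By \eqref{phibound} and Lemma \ref{test}, the new numbers $\gamma_\tau$ are bounded on each $\Gamma_i\cap Z$. So (a) and Lemma \ref{blow} show that no node outside $Y$ is flexible. Now compare the gaps of $w$ with Theorem \ref{main}(2). The nodes in $O$ are obstructed, those in $Y$ are flexible, and all the others are automatic.
\end{proof}

For nodes of unequal orders, Theorem \ref{main}(3) still restricts the set of flexible nodes, but we do not have a complete description of the sets that occur.

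\end{document}
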